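\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{A short proof of Matveev's theorem on metrics\\ geodesically equivalent to Berwald metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matveev showed that the metrics geodesically equivalent to a non-Riemannian Berwald metric are governed by a linear system of PDE without curvature terms. His proof uses the Berger--Simons theorem and the theory of metrics with degree of mobility at least three. We give an elementary proof. The curvature of a Berwald metric vanishes on the plane spanned by a vector and the gradient of the norm at that vector, and the theorem follows by applying the Ricci identity twice on these planes. The argument works in all dimensions and signatures and does not need strict convexity. We also derive the rigidity corollaries directly.
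\end{abstract}

\section{Definitions and results}

Let $M$ be a connected smooth manifold of dimension $n\ge 2$. By a \emph{Finsler metric} we mean a function $F:TM\to\mathbb{R}_{\ge 0}$ that is smooth and positive off the zero section, and positively homogeneous of degree one and convex on each tangent space. Neither strict convexity nor reversibility is assumed.

We call $F$ \emph{Berwald} if it is invariant under the parallel transport of a torsion-free connection $\nabla$, its \emph{associated connection}. If moreover $F$ is not the norm of a Riemannian metric, it is \emph{essentially Berwald}.

\begin{example}
A non-Euclidean norm on $\mathbb{R}^n$, smooth off the origin, defines a translation-invariant Finsler metric, called a \emph{Minkowski metric}. It is essentially Berwald, and $\nabla$ is the standard flat connection.
\end{example}

An \emph{$F$-geodesic} is a smooth regular extremal of the length $\int F(\dot\gamma)\,dt$, parametrized with constant $F$-speed. (One may use locally shortest curves instead; see Remark \ref{short}.) A Riemannian or pseudo-Riemannian metric $\bar g$ is \emph{geodesically equivalent} to $F$ if each of its nonconstant geodesics becomes an $F$-geodesic after an increasing change of parameter. It is \emph{affine equivalent} to $F$ if no change of parameter is needed.

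Geodesic equivalence of Riemannian metrics goes back to Beltrami and Levi-Civita \cite{LC}, and Sinjukov \cite{Sin} reduced it to a linear equation. For Berwald metrics, a system of PDE containing curvature terms was found in \cite{MBB}. The purpose of this note is to give a simpler proof of the following results of Matveev \cite{Ma}.

\begin{Th}\label{T1}
The associated connection of a Berwald metric $F$ is the Levi-Civita connection of a Riemannian metric $g$, and $g$ is affine equivalent to $F$.
\end{Th}

For strictly convex $F$ this is a theorem of Szab\'o \cite{Sz}; see also \cite{Vi}. We include the known short proof by Matveev and Troyanov \cite{MT}. Our contribution concerns the main theorem of \cite{Ma}, in which a comma stands for the covariant derivative with respect to $\nabla$.

\begin{Th}\label{T2}
Let $F$ be essentially Berwald. If a metric $\bar g$ of any signature is geodesically, but not affine, equivalent to $F$, then the system
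\begin{align}
a^{ij}{}_{,k}&=\lambda^i\delta^j_k+\lambda^j\delta^i_k, \label{first}\\
\lambda^i{}_{,j}&=\mu\,\delta^i_j \label{second}
\end{align}
has a solution on $M$ with $a^{ij}$ symmetric and nondegenerate, $\lambda^i\not\equiv 0$, and $\mu$ constant.
\end{Th}

\begin{Cor}\label{C1}
If $F$ is essentially Berwald and $M$ is closed, then a metric of any signature that is geodesically equivalent to $F$ is affine equivalent to it.
\end{Cor}

\begin{Cor}\label{C2}
The same conclusion holds for arbitrary $M$ if both metrics are complete.
\end{Cor}

\begin{Cor}\label{C3}
If a flat metric is geodesically equivalent to an essentially Berwald metric $F$, then $F$ is locally isometric to a Minkowski metric.
\end{Cor}

The only earlier proof of Theorem \ref{T2} known to us is the original one. It uses the Berger--Simons holonomy theorem and Sinjukov's theorem on symmetric spaces to find a third solution of \eqref{first} on the universal cover. It then applies the results of \cite{KM2} on metrics with degree of mobility at least three, and treats dimension two separately. Lemmas \ref{planes} and \ref{L2} below replace all of this. They use only the symmetries of the curvature tensor and the Ricci identity.

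Both lemmas have precedents. Lemma \ref{planes} is a form of a fact familiar from holonomy theory \cite{Sim,Ol}: the curvature vanishes on a pair consisting of a vector and a normal to its holonomy orbit. For strongly convex Berwald metrics, flags of zero curvature were found from the mean Cartan torsion in \cite{TN}. The mechanism of Lemma \ref{L2} appears in the work of Hall and Lonie on four-dimensional Lorentz metrics \cite[Lemma 2]{HL}: a plane in the kernel of the curvature is an eigenspace of $\nabla\lambda$. What appears to be new is the observation that the gradient of $F$ supplies enough such planes to prove Theorem \ref{T2} at once. The derivation of \eqref{first} in Lemma \ref{L1} is classical \cite{LC,Sin}, except for the touching-sphere argument, which is adapted from \cite{Ma}.

\section{Proofs}

\subsection{The Binet--Legendre metric and proof of Theorem \ref{T1}}

Let $F$ be Berwald. We write $DF_\xi$ and $D^2F_\xi$ for the first and second differentials of $F|_{T_xM}$ at $\xi\neq0$. In a parallel frame along a curve, $F$ does not depend on the parameter $t$, and $\nabla_t$ is the ordinary derivative. So for vector fields $V\ne0$ and $W$ along the curve,
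\begin{equation}\label{chain}
\tfrac{d}{dt}F(V)=DF_V(\nabla_tV),\qquad
\tfrac{d}{dt}DF_V(W)=D^2F_V(\nabla_tV,W)+DF_V(\nabla_tW).
\end{equation}
For a family of regular curves $c(s,t)$, put $T=\partial_tc$ and $W=\partial_sc$. Since $\nabla_sT=\nabla_tW$, we get
\begin{equation}\label{var}
\partial_sF(T)=\partial_t\big(DF_T(W)\big)-D^2F_T(\nabla_tT,W).
\end{equation}
Hence a regular curve, in any parametrization, is an extremal of length if and only if
\begin{equation}\label{EL}
D^2F_{\dot\gamma}(\nabla_t\dot\gamma,\,\cdot\,)=0 .
\end{equation}
In particular, nonconstant $\nabla$-geodesics are $F$-geodesics.

\begin{proof}[Proof of Theorem \ref{T1}]
Following \cite{MT}, let $g^{ij}(x)$ be the mean value of $\xi^i\xi^j$ over the ball $\{\xi\in T_xM\mid F(\xi)\le1\}$ with respect to Lebesgue measure. This tensor is positive definite. Parallel transport is linear and maps balls to balls, so it preserves $g^{ij}$. In particular $g^{ij}$ is smooth, since in a chart it is obtained from its value at the origin by transport along rays. Its inverse $g$ is therefore a Riemannian metric with Levi-Civita connection $\nabla$, and the geodesics of $g$ are $F$-geodesics.
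\end{proof}

\begin{remark}\label{short}
We use only two properties of $F$-geodesics: they satisfy \eqref{EL}, and they include the $\nabla$-geodesics. Smooth locally shortest curves have the first property, being extremals. To check the second, put $\rho(y)=F(\exp_x^{-1}y)$ on a normal ball $\{\rho<r\}$ of $\nabla$. Integrating \eqref{var} for a family of geodesics issuing from $x$ gives $d\rho(W)=DF_T(W)$ at the endpoint, and $DF_T(W)\le F(W)$ by the triangle inequality. So every curve from $x$ to a point $y$ of the ball has length at least $\rho(y)$, the length of the radial geodesic.
\end{remark}

\subsection{Proof of Theorem \ref{T2} and of the corollaries}

From now on $F$ is essentially Berwald, $g$ is the metric just constructed, and $|\cdot|$ is its norm. The curvature is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

\subsubsection{Planes on which the curvature vanishes}

\begin{Lemma}\label{planes}
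Every tangent space $T_xM$ contains a nonempty open set $U$ with the following property: for each $\xi\in U$ there is a vector $\eta$ such that $\xi,\eta$ are linearly independent and $R(\xi,\eta)=0$.
\end{Lemma}

\begin{proof}
For $\xi\ne0$, let $\eta$ be the gradient of $F|_{T_xM}$ at $\xi$, so that $g(\eta,\cdot)=DF_\xi$. Extend $\xi$ to a local vector field $V$. For coordinate vector fields $X,Y$, formula \eqref{chain} gives
\[
X\big(Y(F(V))\big)=D^2F_V(\nabla_XV,\nabla_YV)+DF_V(\nabla_X\nabla_YV).
\]
The left side and the first term on the right are symmetric in $X,Y$. Therefore
\[
0=DF_\xi\big(R(X,Y)\xi\big)=g\big(R(X,Y)\xi,\eta\big)=g\big(R(\xi,\eta)X,Y\big),
\]
which means $R(\xi,\eta)=0$.

Let $U$ be the open set of those $\xi$ for which $\xi,\eta$ are linearly independent. If $U$ were empty, $F$ would be constant on the $g$-unit sphere of $T_xM$, which is connected. Then $F$ would be a constant multiple of $|\cdot|$ at $x$, and by parallel transport everywhere. This is impossible, since $F$ is not Riemannian.
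\end{proof}

\subsubsection{The first equation}

\begin{Lemma}\label{L1}
Let $\bar g$ be geodesically equivalent to $F$, with Levi-Civita connection $\bar\nabla$. Put
\[
\psi=\frac1{2(n+1)}\log\left|\frac{\det\bar g}{\det g}\right|,\qquad
a^{ij}=e^{2\psi}\,\bar g^{ij},\qquad \lambda^i=-a^{ij}\psi_{,j},
\]
where $\bar g^{ij}$ is the inverse of $\bar g_{ij}$. Then
\begin{equation}\label{proj}
\bar\nabla_XY-\nabla_XY=d\psi(X)\,Y+d\psi(Y)\,X,
\end{equation}
and $(a,\lambda)$ satisfies \eqref{first}. If $\lambda\equiv0$, then $\bar g$ is affine equivalent to $F$.
\end{Lemma}

\begin{proof}
Consider the symmetric tensor $S=\bar\nabla-\nabla$ at a point $x$. The $\bar g$-geodesic with initial velocity $\xi\ne 0$ has initial $\nabla$-acceleration $-S(\xi,\xi)$. By \eqref{EL}, $S(\xi,\xi)\in\ker D^2F_\xi$.

Let $m>0$ be the minimum of $F$ on the $g$-unit sphere of $T_xM$, attained at $\xi_0$. The function $F-m|\cdot|$ is nonnegative and vanishes at $\xi_0$, so its Hessian there is nonnegative. Thus $D^2F_{\xi_0}$ is positive definite on $\xi_0^\perp$, and $D^2F_\xi$ has rank at least $n-1$ for $\xi$ near $\xi_0$. Its kernel contains $\xi$ by homogeneity, and so equals $\mathbb{R}\xi$. The polynomial identity
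\[
S^i_{kl}\,\xi^k\xi^l\xi^j=S^j_{kl}\,\xi^k\xi^l\xi^i
\]
therefore holds near $\xi_0$, and hence for all $\xi$. Applying $\partial/\partial\xi^j$ and summing over $j$, we get
\[
(n+1)\,S^i_{kl}\,\xi^k\xi^l=2\,S^j_{jk}\,\xi^k\xi^i .
\]
The formula $\Gamma^j_{jk}=\partial_k\log\sqrt{|\det g|}$, used for both metrics, gives $S^j_{jk}=(n+1)\psi_{,k}$. Now \eqref{proj} follows by polarization.

By \eqref{proj}, the equation $\bar\nabla_k\bar g^{ij}=0$ reads
\begin{equation}\label{par}
\bar g^{ij}{}_{,k}+2\psi_{,k}\,\bar g^{ij}+\delta^i_k\,\bar g^{jl}\psi_{,l}+\delta^j_k\,\bar g^{il}\psi_{,l}=0 .
\end{equation}
Multiplied by $e^{2\psi}$, this is \eqref{first}. Finally, if $\lambda\equiv0$, then $d\psi\equiv 0$ and $\bar\nabla=\nabla$, so the geodesics of $\bar g$ are $F$-geodesics.
\end{proof}

\subsubsection{The second equation}

\begin{Lemma}\label{L2}
Every solution $(a,\lambda)$ of \eqref{first} satisfies \eqref{second} with a constant $\mu$.
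\end{Lemma}

\begin{proof}
Write $X\odot Y=X\otimes Y+Y\otimes X$ and $QX=\nabla_X\lambda$. Equation \eqref{first} says that $\nabla_Xa=\lambda\odot X$, so the Ricci identity for $a$ is
\[
R(X,Y)\,a=QX\odot Y-QY\odot X .
\]
Fix a point $x$ and take $\xi\in U$ and $\eta$ as in Lemma \ref{planes}. Since $R(\xi,\eta)=0$,
\[
Q\xi\odot\eta=Q\eta\odot\xi .
\]
Expand both sides in a basis with $e_1=\xi$ and $e_2=\eta$. The right side contains no term $e_j\odot e_2$ with $j\ge2$, so $Q\xi$ is a multiple of $\xi$. Thus the open set $U$ is covered by the eigenspaces of $Q$. Finitely many proper subspaces cannot cover an open set, so $Q$ is scalar at $x$. As $x$ was arbitrary, $\nabla_X\lambda=\mu X$ with the smooth function $\mu=\frac1n\operatorname{tr}Q$.

The Ricci identity for $\lambda$ now gives
\[
0=R(\xi,\eta)\lambda=d\mu(\xi)\,\eta-d\mu(\eta)\,\xi .
\]
Hence $d\mu(\xi)=0$ for all $\xi$ in the open set $U$. So $d\mu=0$ at every point, and $\mu$ is constant.
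\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{L1} gives a solution of \eqref{first} with $a$ symmetric and nondegenerate and $\lambda\not\equiv0$. By Lemma \ref{L2} it satisfies \eqref{second} with $\mu$ constant.
\end{proof}

\begin{remark}
The converse, also stated in \cite{Ma}, follows by reversing the computation. Given a symmetric nondegenerate solution $a$ of \eqref{first}, define $\psi$ by $e^{-2\psi}=|\det(a^{ik}g_{kj})|$ and put $\bar g^{ij}=e^{-2\psi}a^{ij}$. Differentiating the determinant gives $\lambda^i=-a^{ij}\psi_{,j}$, so \eqref{par} holds. Hence the Levi-Civita connection of $\bar g$ is given by \eqref{proj}, and $\bar g$ is geodesically equivalent to $F$. Along its geodesics $\frac d{dt}F(\dot\gamma)=-2\,d\psi(\dot\gamma)F(\dot\gamma)$, so the equivalence is affine only if $\lambda\equiv0$.
\end{remark}

In the remaining proofs, $\psi,a,\lambda,\mu$ are the objects that Lemmas \ref{L1} and \ref{L2} attach to the geodesically equivalent metric $\bar g$.

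\begin{proof}[Proof of Corollary \ref{C1}]
By \eqref{first} and \eqref{second}, the function $\frac12g_{ij}a^{ij}$ has gradient $\lambda$ and Hessian $\mu g$. It has a maximum and a minimum, so $\mu=0$. Then $\lambda$ is parallel and vanishes at the maximum, so $\lambda\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
As in \cite{KM1}, we compare the two affine parameters on a geodesic. By parallel transport, $F/|\cdot|$ lies between two positive constants, so $g$ is complete. Let $\gamma:\mathbb{R}\to M$ be a unit speed $g$-geodesic, and take a parallel orthonormal frame along it with $e_1=\dot\gamma$. By \eqref{first} and \eqref{second}, the entry $a^{11}$ is a polynomial in $t$ of degree at most $2$. For $i,j\ge2$, the entries $a^{1j}$ have degree at most $1$ and the entries $a^{ij}$ are constant. Therefore
\[
u(t):=e^{-2\psi(\gamma(t))}=|\det(a^{ij})|
\]
is a positive polynomial of degree at most $2$.

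By \eqref{proj}, $\tau=\int dt/u$ is an affine parameter on $\gamma$ for $\bar g$. If $u$ is not constant, it has degree $2$, and $\tau$ stays bounded as $t\to\infty$. Since $\bar g$ is complete, $\gamma|_{[0,\infty)}$ is then a reparametrized part of a compact $\bar g$-geodesic segment. So it has finite $g$-length, which is absurd. Thus $\psi$ is constant along every geodesic, and $\lambda\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Put $P=\nabla d\psi-d\psi\otimes d\psi$. By \eqref{proj}, the curvature of $\bar g$ is
\[
\bar R(X,Y)Z=R(X,Y)Z+P(X,Z)\,Y-P(Y,Z)\,X .
\]
Suppose $\bar R=0$. Taking $(X,Y)=(\xi,\eta)$ from Lemma \ref{planes}, we get $P(\xi,\cdot)=0$ for all $\xi\in U$. Hence $P=0$ and $R=0$. In local coordinates in which the Christoffel symbols of $\nabla$ vanish, $F$ does not depend on the base point, so it is a Minkowski metric.
\end{proof}

\end{document}
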